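\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cgap}{c_{\mathrm{gap}}}
\newcommand{\csob}{c_{\mathrm{sob}}}
\newcommand{\df}{\mathcal{D}}
\newcommand{\dfe}{\mathcal{E}}
\newcommand{\GM}{\mathrm{GM}}

\title{Glauber dynamics on trees:\\ A short proof of the log-Sobolev bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Martinelli, Sinclair and Weitz: for
the Ising model on a regular tree, the spectral gap and the log-Sobolev
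constant of the Glauber dynamics stay away from zero as the tree grows.
This holds for the $(+)$-boundary at every temperature and field, and for
every boundary in the uniqueness region or above the spin-glass
temperature. The new step is one application of the FKG inequality.
Tilting the Gibbs distribution by the conditional mean of the root spin,
given the spins $\ell$ levels below, moves the root no more than an
exponentially weak field on that level would. The effect of such a field
is read off from the usual tree recursion. The resulting Gaussian bound
leads directly to the log-Sobolev inequality, with no couplings, no tail
estimates and no separate argument for the gap.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short and self-contained proof of
the two main theorems of Martinelli, Sinclair and Weitz~\cite{MSW}, which
describe how the relaxation of the Ising model on a tree depends on its
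boundary condition.

Given a finite graph $(V,E)$, an inverse temperature $\beta\ge0$ and a
field $h\in\mathbb R$, the Ising model is the \emph{Gibbs distribution}
\begin{equation}\label{eq:gibbs}
 \mu(\sigma)\propto\exp\Bigl(\beta\sum_{xy\in E}\sigma_x\sigma_y
   +\beta h\sum_{x\in V}\sigma_x\Bigr),\qquad \sigma\in\{\pm1\}^V .
\end{equation}
A \emph{boundary condition} freezes some of the spins. The \emph{Glauber
dynamics} resamples each remaining spin at rate one from its conditional
law. Its speed of convergence is governed by the \emph{spectral gap},
which controls the decay of variance, and by the \emph{log-Sobolev
constant}, which controls the decay of entropy.

At low temperature the dynamics is slow because it must cross between the
two phases. One expects a boundary of $(+)$ spins to remove this
obstacle, and \cite{MSW} confirmed this in a strong form on regular trees.
The method has since been adapted to other spin
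systems~\cite{MSW2,SZ}, to the Swendsen--Wang dynamics~\cite{BCSV} and to
Poisson trees~\cite{CGG}; see also~\cite{Wang} for edge colorings, and
\cite{LS} for a recent use of $(+)$-boundary trees in phase ordering.
General tools such as spectral independence~\cite{CLV} ask for estimates
under every conditioning of the spins, so they do not single out a
favorable boundary.

\subsection{The Ising model on trees}

Let $b\ge2$ and put $\theta=\tanh\beta$. The model on the infinite $b$-ary
tree has two critical points, $\beta_0<\beta_1$, given by
\[
 \tanh\beta_0=1/b,\qquad \tanh\beta_1=1/\sqrt b .
\]
For $\beta\le\beta_0$ there is just one Gibbs measure, whatever the field,
and one sets $h_c(\beta)=0$. For $\beta>\beta_0$ uniqueness holds exactly
when $|h|$ exceeds a critical field $h_c(\beta)>0$; see~\cite{Georgii}.
All we use about $h_c$ is that $|h|>h_c(\beta)$ implies uniqueness.

The spin-glass point $\beta_1$ is the one seen by the dynamics with free
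boundary and $h=0$. Berger, Kenyon, Mossel and Peres~\cite{BKMP} showed
that the gap is then of order one for $\beta<\beta_1$ and polynomially
small in the volume for $\beta>\beta_1$. The case $\beta=\beta_1$ is
treated in~\cite{DLP}.

\subsection{Main results and techniques}

We prove Theorems 1.1 and 1.2 of~\cite{MSW} in full.

\begin{theorem}\label{A}
Consider the Glauber dynamics on a complete $b$-ary tree with $n$ vertices
and boundary condition $\tau$. Suppose that one of the following holds:
\begin{itemize}
\item[{\rm(i)}] $\beta<\beta_1$ or $|h|>h_c(\beta)$, with no restriction
 on $\tau$;
\item[{\rm(ii)}] $\tau\equiv+1$, with no restriction on $\beta$ and $h$.
\end{itemize}
Then the spectral gap is at least a positive constant that depends only on
$b,\beta,h$.
\end{theorem}

\begin{theorem}\label{B}
Under the same hypotheses, the log-Sobolev constant is at least a positive
constant that depends only on $b,\beta,h$.
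\end{theorem}

Theorem~\ref{B} implies Theorem~\ref{A}, and also a mixing time of
$O(\log n)$ (see Section~\ref{sec:glauber}). We therefore work only with
entropy.

The original proof first derives the log-Sobolev inequality from a spatial
mixing condition, using a decomposition along the tree and a
quasi-factorization lemma for entropy. It then verifies the condition in
four steps: a pair of couplings, running down and up the tree; a branching
process bound on the number of disagreements; an iteration that turns this
into a tail bound for a likelihood ratio; and a three-case lemma that
turns the tail bound into an entropy estimate.

From~\cite{MSW} we keep the reduction to blocks, the decomposition along
the tree with its absorption of error terms, and the use of the extreme
fixed point of the tree recursion. All of these are reproved here. The
quasi-factorization lemma is replaced by the law of total covariance, and
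the four steps by the following observation.

Let $m$ be the conditional mean of the root spin given the spins
$\ell$ levels below, and let $S$ be the sum of those spins. Flipping one
of them changes $m$ by at most $2a$, where $a=\beta\theta^{\ell-1}$, so
$aS-m$ is increasing. By the FKG inequality, the tilt $e^{tm}$ therefore
shifts the mean of the root spin by no more than the tilt $e^{taS}$ does.
The first shift is the derivative of the logarithmic Laplace transform of
the centered variable $m$. The second is the response to an ordinary
external field, which the tree recursion computes. If that response grows
at most like $\alpha^\ell$, then $m$ is sub-Gaussian with parameter
$O((\alpha\theta)^\ell)$. One can take $\alpha=\sqrt b$ when
$\beta<\beta_1$, and any $\alpha>1$ in the remaining cases.

Two further ideas are borrowed. Comparing a Lipschitz function with a
linear one in an FKG system is a device of Newman~\cite{Newman}. Deriving
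entropy contraction from the concentration of a posterior, through the
transportation lemma of Bobkov and G\"otze~\cite{BG}, appears in the work
of Raginsky~\cite{Rag} and of Braverman et al.~\cite{BGMNW}. We have not
seen the comparison above used for this problem. It relies on the
monotonicity of the Ising model, and we make no claim about the other spin
systems announced in~\cite{MSW} and treated in~\cite{MSW2}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:spat} deduces
the log-Sobolev inequality from a sub-Gaussian mixing condition, and
Section~\ref{sec:verify} verifies that condition.
Section~\ref{sec:deferred} contains the short proofs of two standard facts
about entropy.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gibbs distributions on trees}

Throughout, $T$ is a complete $b$-ary tree with $n$ vertices, $\partial T$
is an extra level of children attached to its leaves, and $\mu$ is the
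distribution~\eqref{eq:gibbs} on $T\cup\partial T$ with the spins on
$\partial T$ frozen to $\tau$. The \emph{height} of a vertex is its
distance from $\partial T$. We write $z\prec y$ if $z$ is a child of $y$,
$T_x$ for the subtree of $T$ rooted at $x$, and
$\widetilde T_x=T_x\setminus\{x\}$.

For a distribution $\pi$ and $f\ge0$, let
$\Ent_\pi(f)=\pi(f\log f)-\pi(f)\log\pi(f)$; we drop the subscript when
$\pi=\mu$. By continuity we may always assume that $f>0$. For
$A\subseteq T$, let $\mu_A^\eta$ be $\mu$ conditioned to agree with $\eta$
outside $A$. The expectation, variance, covariance and entropy under
$\mu_A^\eta$, regarded as functions of $\eta$, are denoted by $\mu_A$,
$\Var_A$, $\Cov_A$ and $\Ent_A$.

\paragraph{The tree recursion.}
In the model on $T_y$ with the edge to the parent of $y$ removed, the law
of $\sigma_y$ is proportional to $e^{H_y\sigma_y}$ for some real $H_y$.
Summing over the subtree of a child $z$ produces the factor
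$\cosh(H_z+\beta\sigma_y)$, up to a constant. Hence
\begin{equation}\label{eq:rec}
 H_y=\beta h+\sum_{z\prec y}F(H_z),\qquad
 F(u)=\frac12\log\frac{\cosh(u+\beta)}{\cosh(u-\beta)} .
\end{equation}
A frozen spin $\pm1$ at $z$ corresponds to $H_z=\pm\infty$, with
$F(\pm\infty)=\pm\beta$. Note that
\begin{equation}\label{eq:Fprime}
 0\le F'(u)=\frac{\sinh2\beta}{\cosh2u+\cosh2\beta}\le\theta<1 .
\end{equation}
If $\pi=\mu_{T_x}^\eta$ and $s$ is the spin of $\eta$ at the parent of $x$
(with $s=0$ when $x$ is the root), then
\begin{equation}\label{eq:mag}
 \pi(\sigma_x)=\tanh(H_x+\beta s),\qquad\text{so}\qquad
 \frac1{\Var_\pi(\sigma_x)}\le K:=\cosh^2\bigl(\beta(|h|+b+1)\bigr).
\end{equation}

\paragraph{Monotonicity.}
We use the FKG inequality~\cite{FKG} in the following form: under a
ferromagnetic Ising measure with arbitrary site-dependent fields, any two
non-decreasing functions of the spins have non-negative covariance.

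\paragraph{Two facts about entropy.}
A random variable $X$ is \emph{$v$-sub-Gaussian} under $\pi$ if
$\log\pi(e^{t(X-\pi(X))})\le vt^2/2$ for all $t\in\mathbb R$. A spin is
$1$-sub-Gaussian under any distribution, because the second derivative of
the left side is then the variance of a $\pm1$-valued variable. The first
fact is the transportation lemma~\cite{BG}.

\begin{lemma}\label{l:transport}
If $X$ is $v$-sub-Gaussian under $\pi$, then
$\Cov_\pi(X,f)^2\le2v\,\pi(f)\Ent_\pi(f)$ for all $f>0$.
\end{lemma}

The second is a form of the decomposition in~\cite[Section~3]{MSW}. Given
$f>0$, put
\[
 P_x=\mu\bigl[\Ent_{T_x}(\mu_{\widetilde T_x}f)\bigr],\qquad\text{and}\qquad
 f_U=\mu(f\mid\sigma_U)\quad\text{for } U\subseteq T .
\]
Call $U$ an \emph{upper set} if it contains all ancestors of its vertices.

\begin{lemma}\label{l:chain}
For upper sets $U\subseteq U'$ we have
$\mu[\Ent_{T\setminus U}(f_{U'})]\le\sum_{y\in U'\setminus U}P_y$.
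In particular, $\Ent(f)\le\sum_{y\in T}P_y$.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:deferred}.

\subsection{The Glauber dynamics}\label{sec:glauber}

The heat-bath dynamics has generator $f\mapsto\sum_{x\in T}(\mu_{\{x\}}f-f)$
and Dirichlet form $\df(f)=\sum_{x\in T}\mu[\Var_{\{x\}}(f)]$. Its spectral
gap and log-Sobolev constant are
\[
 \cgap(\mu)=\inf_f\frac{\df(f)}{\Var_\mu(f)},\qquad
 \csob(\mu)=\inf_{f\ge0}\frac{\df(\sqrt f)}{\Ent(f)},
\]
with $f$ non-constant. Any other reversible flip rates that are bounded
above and below change $\df$ by a bounded factor only.

We recall three properties of an irreducible reversible chain on a finite
set~\cite{DSC}. First, $\csob>0$. Second, $\cgap\ge2\csob$, as one sees by
taking $f=(1+\epsilon g)^2$ with $\epsilon\to0$. Third, the mixing time in
$L^2$, and hence in total variation, is
$O\bigl(\csob^{-1}(1+\log_+\log(1/\min_\sigma\mu(\sigma)))\bigr)$, which
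here is $O(\csob^{-1}\log n)$.

\section{A spatial mixing condition for log-Sobolev}\label{sec:spat}

\subsection{Reduction to blocks}

For $\ell\ge1$ let $B_{x,\ell}$ consist of the vertices of $T_x$ at
distance less than $\ell$ from $x$, and put
$\dfe_\ell(f)=\sum_{x\in T}\mu[\Ent_{B_{x,\ell}}(f)]$. For fixed
$b,\beta,h,\ell$ there are, up to isomorphism, only finitely many
distributions $\mu^\eta_{B_{x,\ell}}$. Their log-Sobolev constants are
therefore all at least some $c_\ell=c_\ell(b,\beta,h)>0$. Since a vertex
lies in at most $\ell$ blocks,
\begin{equation}\label{eq:block}
 \dfe_\ell(f)\le c_\ell^{-1}\sum_{x\in T}\sum_{y\in B_{x,\ell}}
   \mu\bigl[\Var_{\{y\}}(\sqrt f)\bigr]\le \ell\,c_\ell^{-1}\,\df(\sqrt f).
\end{equation}
It remains to bound $\Ent(f)$ by a multiple of $\dfe_\ell(f)$ for one fixed
$\ell$.

\subsection{Spatial mixing}

Our condition concerns a single function for each vertex.

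\begin{definition}[Gaussian Mixing]
The distribution $\mu$ satisfies $\GM(\ell,\varepsilon)$ if, for all
$x\in T$ and all $\eta$, the conditional magnetization
$m=\mu_{B_{x,\ell}}(\sigma_x)$ is $\varepsilon$-sub-Gaussian under
$\mu_{T_x}^\eta$.
\end{definition}

\begin{theorem}\label{t:spat}
If $\mu$ satisfies $\GM(\ell,\varepsilon)$ with $8K(\ell+1)\varepsilon\le1$,
then $\Ent(f)\le8K\,\dfe_\ell(f)$ for all $f\ge0$. Consequently
$\csob(\mu)\ge c_\ell/(8K\ell)$.
\end{theorem}

\begin{proof}
Fix $f>0$, $x$ and $\eta$. Write $\pi=\mu_{T_x}^\eta$, $B=B_{x,\ell}$ and
$W=(T\setminus T_x)\cup B_{x,\ell+1}$. The function $m=\mu_B(\sigma_x)$
depends only on $\sigma_W$, so the law of total covariance gives
\[
 \Cov_\pi(\sigma_x,f)=\pi\bigl[\Cov_B(\sigma_x,f)\bigr]+\Cov_\pi(m,f_W).
\]
Apply Lemma~\ref{l:transport} to both terms, with $v=1$ and
$v=\varepsilon$ respectively, and use Cauchy--Schwarz on the first. This
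yields
\[
 |\Cov_\pi(\sigma_x,f)|\le\sqrt{2\pi(f)\,\pi[\Ent_B(f)]}
   +\sqrt{2\varepsilon\,\pi(f)\Ent_\pi(f_W)} .
\]
Under $\pi$, the projection $g=\mu_{\widetilde T_x}f$ is a function of
$\sigma_x$ alone, hence an affine one. Using $\log u\le u-1$
and~\eqref{eq:mag}, we get
\begin{equation}\label{eq:one}
 \Ent_\pi(g)\le\frac{\Var_\pi(g)}{\pi(f)}
 =\frac{\Cov_\pi(\sigma_x,f)^2}{\Var_\pi(\sigma_x)\,\pi(f)}
 \le4K\Bigl(\pi[\Ent_B(f)]+\varepsilon\Ent_\pi(f_W)\Bigr).
\end{equation}
Now average over $\eta$, and apply Lemma~\ref{l:chain} to the upper sets
$T\setminus T_x\subseteq W$:
\[
 P_x\le4K\,\mu[\Ent_{B_{x,\ell}}(f)]
   +4K\varepsilon\sum_{y\in B_{x,\ell+1}}P_y .
\]
Each $y$ belongs to at most $\ell+1$ of the sets $B_{x,\ell+1}$. Summing
over $x$ therefore gives $\sum_xP_x\le4K\dfe_\ell(f)+\frac12\sum_xP_x$,
and so $\Ent(f)\le\sum_xP_x\le8K\dfe_\ell(f)$. The bound on $\csob$ follows
from~\eqref{eq:block}.
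\end{proof}

\begin{remark}
If $f$ does not depend on the spins in $B$, then \eqref{eq:one} and
Jensen's inequality give $\Ent_\pi(g)\le4K\varepsilon\Ent_\pi(f)$. Thus
$\GM(\ell,\varepsilon)$ implies the Entropy Mixing condition
$\mathrm{EM}(\ell,4K\varepsilon)$ of~\cite{MSW}, which is also the input
to~\cite{BCSV}.
\end{remark}

\section{Verifying spatial mixing}\label{sec:verify}

\begin{theorem}\label{t:decay}
Under the hypotheses of Theorem~\ref{A} there are $C<\infty$ and
$\lambda<1$, depending only on $b,\beta,h$, such that $\mu$ satisfies
$\GM(\ell,C\lambda^{\ell-1})$ for all $\ell\ge1$.
\end{theorem}

Choosing $\ell$ with $8K(\ell+1)C\lambda^{\ell-1}\le1$ in
Theorem~\ref{t:spat} proves Theorem~\ref{B}, and with it Theorem~\ref{A}.

For the rest of the section fix $x,\eta,\ell$, and let
$\pi=\mu_{T_x}^\eta$, $B=B_{x,\ell}$ and $m=\mu_B(\sigma_x)$. If $x$ has
height at most $\ell$, then $B=T_x$ and $m$ is constant under $\pi$, so
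there is nothing to prove. We assume that the height is larger, and let
$L\subseteq T_x$ be the level at distance $\ell$ below $x$. Put
\[
 S=\sum_{z\in L}\sigma_z,\qquad \pi^u\propto e^{uS}\,\pi\quad(u\in\mathbb R).
\]
Thus $\pi^u$ is the Ising measure with an additional field $u$ on $L$.

\subsection{A monotonicity argument for Gaussian mixing}

The next theorem is the heart of the proof. It holds for every boundary
condition, temperature and field.

\begin{theorem}\label{t:fkg}
Suppose that $|\pi^u(\sigma_x)-\pi(\sigma_x)|\le R|u|$ for all
$u\in\mathbb R$. Then $m$ is $R\beta\theta^{\ell-1}$-sub-Gaussian under
$\pi$.
\end{theorem}

\begin{proof}
Let $a=\beta\theta^{\ell-1}$. Under $\pi$, the function $m$ depends only
on $\sigma_L$. It is computed by running~\eqref{eq:rec} with the spins of
$L$ frozen and then applying~\eqref{eq:mag}. Flipping one of these spins
changes the field at its parent by $2\beta$. By~\eqref{eq:Fprime}, each of
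the $\ell-1$ further steps up to $x$ multiplies the change by at most
$\theta$. So $m$ changes by at most $2a$, and $aS-m$ is non-decreasing.

Let $\Lambda(t)=\log\pi(e^{t(m-\pi(m))})$ and $\nu_t\propto e^{tm}\pi$.
Since $e^{tm}$ does not depend on the spins in $B$, we have
$\pi(me^{tm})=\pi(\sigma_xe^{tm})$, and hence
\[
 \Lambda'(t)=\nu_t(m)-\pi(m)=\nu_t(\sigma_x)-\pi(\sigma_x).
\]
The density of $\nu_t$ with respect to $\pi^{ta}$ is proportional to
$e^{-t(aS-m)}$. For $t\ge0$ it is non-increasing, so the FKG inequality for
$\pi^{ta}$ gives $\nu_t(\sigma_x)\le\pi^{ta}(\sigma_x)$. Therefore
\[
 \Lambda'(t)\le\pi^{ta}(\sigma_x)-\pi(\sigma_x)\le Rat\qquad(t\ge0).
\]
For $t\le0$ the density is non-decreasing, and both inequalities are
reversed. Integrating from $0$ gives $\Lambda(t)\le Rat^2/2$ for all $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:decay}}

To bound $R$ we need to know how fast the recursion~\eqref{eq:rec} can
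amplify a small perturbation.

\begin{lemma}\label{l:stable}
Under the hypotheses of Theorem~\ref{A} there are $\alpha\ge1$ with
$\alpha\theta<1$, $\delta\in(0,1]$ and $k\in\mathbb N$, depending only on
$b,\beta,h$, such that $bF'\le\alpha$ on $[H_y-\delta,H_y+\delta]$ for every
$y\in T$ of height at least $k$.
\end{lemma}

We first finish the proof of the theorem using the lemma. The additional
field $u$ changes $H_z$ by $u$ for each $z\in L$. Let $d_j$ be the largest
absolute change that it causes in $H_y$, over the vertices $y\in T_x$ that
lie $j$ levels above $L$; thus $d_0=|u|$. By~\eqref{eq:rec}
and~\eqref{eq:Fprime} we always have $d_{j+1}\le b\,d_j$. By the lemma,
$d_{j+1}\le\alpha d_j$ whenever $j\ge k$ and $d_j\le\delta$.

If $b^k\alpha^\ell|u|\le\delta$, induction gives
$d_j\le b^{\min\{j,k\}}\alpha^j|u|\le\delta$ for all $j\le\ell$. Then
by~\eqref{eq:mag},
\[
 |\pi^u(\sigma_x)-\pi(\sigma_x)|\le d_\ell\le b^k\alpha^\ell|u| .
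\]
If $b^k\alpha^\ell|u|>\delta$, the left side is at most
$2\le2b^k\alpha^\ell|u|/\delta$. So Theorem~\ref{t:fkg} applies with
$R=2b^k\alpha^\ell/\delta$. This proves Theorem~\ref{t:decay}, with
$\lambda=\alpha\theta$ and $C=2b^k\alpha\beta/\delta$.\qed

\begin{proof}[Proof of Lemma~\ref{l:stable}]
There are two cases.

\smallskip\noindent
\textbf{(a) $\beta<\beta_1$.} Here $\theta<1/\sqrt b$, so
$bF'\le b\theta<\sqrt b$ everywhere. Take $\alpha=\sqrt b$ and
$\delta=k=1$.

\smallskip\noindent
\textbf{(b) $\tau\equiv+1$, or $|h|>h_c(\beta)$.} The map
$J(u)=\beta h+bF(u)$ is smooth, bounded and non-decreasing. Its iterates
$u_j^+=J^{(j)}(+\infty)$ decrease to its largest fixed point $u^+$, and the
iterates $u_j^-=J^{(j)}(-\infty)$ increase to its smallest fixed point
$u^-$. Since $J$ is bounded and has no fixed point beyond $u^+$, we have
$J(u)<u$ for $u>u^+$. Hence $bF'(u^+)=J'(u^+)\le1$.

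By~\eqref{eq:rec}, a vertex $y$ of height $j$ satisfies
$u_j^-\le H_y\le u_j^+$, and $H_y=u_j^+$ if $\tau\equiv+1$. The numbers
$\tanh u_j^\pm$ are the root magnetizations under the two constant boundary
conditions. If $|h|>h_c(\beta)$ the Gibbs measure is unique, so they have
the same limit and $u^-=u^+$. In both situations, then, $H_y\to u^+$ as the
height of $y$ grows, uniformly over the permitted $\tau$.

Now take any $\alpha>1$ with $\alpha\theta<1$. By continuity there is
$\delta\in(0,1]$ with $bF'\le\alpha$ on $[u^+-2\delta,u^++2\delta]$.
Finally choose $k$ so that $|H_y-u^+|\le\delta$ at all heights $j\ge k$.
\end{proof}

\begin{remark}
The condition $\alpha\theta<1$ plays the part of the condition
$\gamma\kappa b<1$ in~\cite{MSW}: there $\gamma$ is bounded by $\theta$,
and $\kappa$ is the supremum of $F'(H_y)$. Because $\alpha$ may exceed $1$,
a marginal fixed point with $J'(u^+)=1$, as at $h=-h_c(\beta)$, needs no
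special treatment.
\end{remark}

\section{Proofs deferred from Section~\ref{sec:prelim}}\label{sec:deferred}

\subsection{Proof of Lemma~\ref{l:transport}}

We may assume that $\pi(f)=1$ and $\pi(X)=0$. By Jensen's inequality for
the distribution $f\pi$,
\[
 t\,\pi(fX)-\Ent_\pi(f)=\pi\Bigl(f\log\frac{e^{tX}}f\Bigr)
 \le\log\pi(e^{tX})\le\frac{vt^2}2 .
\]
This holds for every real $t$, so $\pi(fX)^2\le2v\Ent_\pi(f)$.\qed

\subsection{Proof of Lemma~\ref{l:chain}}

For any $U\subseteq U'$ the tower property gives
\begin{equation}\label{eq:tower}
 \mu[\Ent_{T\setminus U}(f_{U'})]
 =\mu\Bigl[f_{U'}\log\frac{f_{U'}}{f_U}\Bigr]=\Ent(f_{U'})-\Ent(f_U).
\end{equation}
The right side telescopes. Adding the vertices of $U'\setminus U$ from the
top down, we may therefore assume that $U'=U\cup\{y\}$ with $y\notin U$.

Put $V=T\setminus T_y$ and $V'=V\cup\{y\}$. Then $U\subseteq V$, and $U$
contains the parent of $y$ if there is one. By the Markov property,
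$\sigma_y$ and $\sigma_V$ are conditionally independent given $\sigma_U$,
so $\mu(f_V\mid\sigma_{U'})=f_U$. Also
$\mu(f_{V'}\mid\sigma_{U'})=f_{U'}$. Since $(p,q)\mapsto p\log(p/q)$ is
jointly convex, Jensen's inequality conditional on $\sigma_{U'}$ gives
\[
 \mu\Bigl[f_{U'}\log\frac{f_{U'}}{f_U}\Bigr]
 \le\mu\Bigl[f_{V'}\log\frac{f_{V'}}{f_V}\Bigr]=P_y ,
\]
where the equality is~\eqref{eq:tower} for the pair $V\subseteq V'$. The
last assertion of the lemma is the case $U=\emptyset$, $U'=T$.\qed

\end{document}
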